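\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\title{Displacement convexity of the $m$-relative entropy\\
from cyclical monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Ohta and Takatsu:
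on a weighted Riemannian manifold, the $m$-relative entropy is displacement
$K$-convex exactly when the weighted Ricci curvature is nonnegative and the
weight function is $K$-convex.
The argument rests on cyclical monotonicity, Rademacher's theorem and the area formula.
It does not use the Brenier--McCann theorem, Alexandrov's theorem or the
Monge--Amp\`ere equation, and it treats $m<1$, $m>1$ and singular measures together.
\end{abstract}

\tableofcontents

\section{Introduction}

A functional on probability measures is \emph{displacement convex},
in the terminology of McCann~\cite{Mc1}, if it is convex along geodesics
of the $L^2$-Wasserstein distance.
For entropies on a manifold this property encodes lower Ricci curvature bounds
(\cite{CMS}, \cite{vRS}, \cite{St1}, \cite{St2}, \cite{LV}).
Ohta and Takatsu~\cite{OT1} studied the \emph{$m$-relative entropy}
$H_m(\cdot|\nu)$ on a weighted manifold $(M,\omega)$.
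Up to a constant, it is
\[ \rho\omega\ \longmapsto\
 \int_M \bigg\{ \frac{\rho^m}{m(m-1)}+\rho\Psi \bigg\} \,d\omega, \]
where the function $\Psi$ determines the reference measure $\nu$.
Their main theorem (\cite[Theorem~4.1]{OT1}) says that $H_m(\cdot|\nu)$ is
displacement $K$-convex if and only if $\Ric_N \ge 0$ and $\Hess\Psi \ge K$
on $\supp\nu$. Here $N=1/(1-m)$ may be negative.

The purpose of this article is to prove that theorem (Theorem~\ref{th:main})
with much less machinery.
We look at an optimal transport from the time $t \in (0,1)$ at which the entropy
is to be estimated.
Cyclical monotonicity gives one inequality, \eqref{eq:key}, for the velocities
at that time.
For cycles of length two it says that the velocity field is Lipschitz,
and for long cycles it says that the derivative of the field is symmetric.
This is all the regularity that the Riccati equation requires.
The two end measures are Lipschitz images of the intermediate one,
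and only \emph{lower} bounds for their entropies are needed.
Such a bound holds for every Lipschitz map, injective or not,
and for every measure, singular or not (Lemma~\ref{lm:push}).
For the converse, a single smooth test transport gives an inequality
$r^{m-1}\alpha+\beta \ge 0$, in which the density $r>0$ is arbitrary.
The conclusions $\alpha \ge 0$ and $\beta \ge 0$ are the two desired conditions.

Let us compare this with earlier proofs.
The one in \cite{OT1} uses optimal maps with locally semi-convex potentials
(\cite{Mc2}, \cite{FG}), the Alexandrov--Bangert theorem, the avoidance of the
cut locus and the Monge--Amp\`ere equation (\cite{CMS}, \cite{Vi}),
and the Jacobian estimates of \cite{St2}, \cite{Oh1}.
It handles singular measures by cutting the coupling into four parts.
Its converse uses two families of test measures and a volume estimate for
sets of midpoints, following \cite{vRS}.
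We need none of these steps.
The later treatments of this and related equivalences in \cite{OT2}, \cite{Oh2},
\cite{KS} also pass through optimal maps and the Monge--Amp\`ere equation.
The Eulerian method of Daneri and Savar\'e~\cite{DS} avoids them, but it works
on compact manifolds and depends on solving nonlinear diffusion equations.

Several of our ingredients are known.
The Lipschitz estimate is Mather's (\cite{Ma}, \cite{BB}), and Villani uses it
to prove absolute continuity and to change variables from an intermediate time
(\cite[Chapters~8, 11]{Vi}).
Closest in spirit is the work of McCann, Pass and Warren~\cite{MPW}, who derive
the Jacobian equation from monotonicity and the area formula, for
nondegenerate $C^2$ costs and injective maps between absolutely continuous measures.
Our symmetry argument adapts the classical fact that a cyclically monotone
linear map is symmetric (\cite[\S 24]{Ro}).
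The Riccati computation and the use of test functions with prescribed Hessian
are standard (\cite{LV}, \cite[Chapters~14, 17]{Vi}).
The density appears as a free parameter in \cite[Theorem~1.3]{St1},
and the device of leaving most of the mass at rest is taken from \cite{OT1}.
What we add is the derivation of both regularity properties from \eqref{eq:key},
and the observation that the one-sided Lemma~\ref{lm:push} then suffices.

One point in the statement needs care.
When $m>1$ and $\supp\nu$ is not convex, the condition ``$\Hess\Psi \ge K$ on
$\supp\nu$'' has to be understood along geodesics in the interior of $\supp\nu$.
If it is required between all pairs of points, the equivalence is false.
For convex $\supp\nu$, in particular for $m<1$, the two readings agree
(Remark~\ref{rm:read}).
We do not discuss the Finsler extension in \cite[Section~8]{OT1}.

Section~\ref{sc:pre} fixes the notation and states the textbook results we quote.
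Section~\ref{sc:mid} analyzes a transport from an intermediate time,
and Section~\ref{sc:dc} contains the theorem and its proof.

\section{Preliminaries}\label{sc:pre}

Let $(M,g)$ be a complete, connected, smooth Riemannian manifold of dimension
$n \ge 2$, with distance $d$ and open balls $B(x,r)$.
Minimal geodesics have constant speed and are parametrized by $[0,1]$.
Basic Riemannian geometry (\cite{Ch}) is used freely.
We adopt the convention $0 \cdot \infty=0$ and fix
\[ m \in [(n-1)/n,1) \cup (1,\infty), \qquad
 N:=\frac{1}{1-m} \in (-\infty,0) \cup [n,\infty). \]

\subsection{Weighted Ricci curvature}

Let $\omega=e^{-\psi}\vol_g$ with $\psi \in C^{\infty}(M)$. For $v \in T_xM$, put
\[ \Ric_N(v):=\Ric(v)+\Hess\psi(v,v)-\frac{\langle \nabla\psi,v \rangle^2}{N-n}. \]
If $N=n$, the fraction means $0$ when its numerator vanishes and $\infty$ otherwise.
For a symmetric endomorphism $S$ of $T_xM$, we also put
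\[ Q(v,S):=\Ric(v)+\Hess\psi(v,v)+\tr(S^2)
 -\frac{(\tr S-\langle \nabla\psi,v \rangle)^2}{N}. \]

\begin{lemma}\label{lm:Q}
We have $\Ric_N(v)=\inf_S Q(v,S)$.
\end{lemma}

\begin{proof}
Write $a=\langle \nabla\psi,v \rangle$ and $b=\tr S$.
Then $\tr(S^2) \ge b^2/n$, with equality for scalar $S$.
If $N \neq n$, then $N(N-n)>0$ and
\[ \frac{b^2}{n}-\frac{(b-a)^2}{N}
 =-\frac{a^2}{N-n}+\frac{\{ (N-n)b+na \}^2}{nN(N-n)}. \]
If $N=n$, the left-hand side is $(2ab-a^2)/n$.
In both cases, take the infimum over $b$.
\end{proof}

\subsection{The $m$-relative entropy}

Let $\Psi \in C(M)$, with $\Psi>-N$ if $m<1$, and set
\[ \sigma:=\max\{ 1+(1-m)\Psi,0 \}^{1/(m-1)}, \qquad \nu:=\sigma\omega,
 \qquad X:=\supp\nu. \]
We assume that $\sigma \in L^m(M,\omega)$ and $\sigma \not\equiv 0$.
The set $X$ is the closure of the open set $\{ \sigma>0 \}$, and $X=M$ if $m<1$.

Put $u(r):=r^m/\{ m(m-1) \}$.
For a probability measure with Lebesgue decomposition $\mu=\rho\omega+\mu^s$, define
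\[ U(\mu):=\int_M u(\rho) \,d\omega, \]
except that $U(\mu):=\infty$ if $m>1$ and $\mu^s \neq 0$.
Since $\sigma^{m-1}/(1-m)=N+\Psi$ on $X$,
\cite[Definition~3.1]{OT1} takes the following form.

\begin{definition}[$m$-relative entropy]
For a probability measure $\mu$ on $X$,
\begin{equation}\label{eq:H}
H_m(\mu|\nu):=U(\mu)+\int_X (N+\Psi) \,d\mu+\frac{1}{m}\int_M \sigma^m \,d\omega.
\end{equation}
Of the first two terms, one is nonnegative and the other is nonpositive.
If the nonnegative one is infinite, then $H_m(\mu|\nu):=\infty$.
\end{definition}

Otherwise both terms are finite, by Young's inequality
$u(\rho)+(N+\Psi)\rho+\sigma^m/m \ge 0$ on $X$.

\begin{definition}[$K$-convexity]\label{df:K}
We write $\Hess\Psi \ge K$ on $X$ if every minimal geodesic $\gamma$
contained in the interior $\Int X$ satisfies, for all $t \in [0,1]$,
\begin{equation}\label{eq:Psi}
\Psi\big( \gamma(t) \big) \le (1-t)\Psi\big( \gamma(0) \big)+t\Psi\big( \gamma(1) \big)
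 -\frac{K}{2}(1-t)t\, d\big( \gamma(0),\gamma(1) \big)^2.
\end{equation}
\end{definition}

\subsection{Wasserstein geometry}\label{ssc:W}

Let $\cP^2(X)$ be the set of Borel probability measures on $X$ with finite
second moment, and $\cP^2_{\ac}(X)$ the subset of those absolutely continuous
with respect to $\omega$.
The squared distance $W_2(\mu_0,\mu_1)^2$ is the infimum of $\int d^2 \,d\pi$
over all couplings $\pi$ of $\mu_0$ and $\mu_1$.
Besides the fact that $W_2$ is a distance, we quote only the following from
transport theory (\cite[Theorems~4.1, 5.10]{Vi}).
The infimum is attained, and the support of an optimal $\pi$ is
\emph{cyclically monotone}:
\begin{equation}\label{eq:cm}
\sum_{i=1}^k d(x_i,y_i)^2 \le \sum_{i=1}^k d(x_i,y_{i+1})^2
\end{equation}
for any $k$ points $(x_i,y_i)$ of it, with indices modulo $k$.

The minimal geodesics of $M$ form a closed subset of $TM$ via their velocities.
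Let $G$ be a closed set of minimal geodesics whose pairs of endpoints
make up $\supp\pi$.
As $G$ is $\sigma$-compact, the endpoint map has a Borel section,
which lifts $\pi$ to a probability measure $\Pi$ on $G$.
The law $\mu_t$ of $\gamma(t)$ under $\Pi$ satisfies
$W_2(\mu_s,\mu_t) \le |s-t|W_2(\mu_0,\mu_1)$.
Hence $(\mu_t)_{t \in [0,1]}$ is a minimal geodesic for $W_2$.

\subsection{Lipschitz maps}

Let $T$ be a locally Lipschitz map from a closed set $E \subset M$ to a manifold.
If $z$ is a Lebesgue density point of $E$, then, in a chart,
\begin{equation}\label{eq:dens}
\text{for each $\zeta \in \R^n$ there are points $z+\ve\zeta+o(\ve)$ in $E$
 as $\ve \downarrow 0$.}
\end{equation}
We call $z \in E$ \emph{regular} for $T$ if it is a density point and $T$ has
a first order expansion at $z$ along $E$.
The differential $DT(z)$ is then unique by \eqref{eq:dens}.
We use the theorems of Lebesgue and Rademacher and the area formula
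(\cite[Chapters~1, 3]{EG}, applied in charts to Lipschitz extensions)
in the following form.

\begin{theorem}\label{th:area}
Almost every point of $E$ is regular for $T$.
If $T$ takes values in $M$ and $J:=e^{\psi-\psi \circ T}|\det DT|$ denotes its
Jacobian with respect to $\omega$, then every Borel function $f \ge 0$ satisfies
\begin{equation}\label{eq:area}
\int_E fJ \,d\omega=\int_M \sum_{z \in T^{-1}(y)} f(z) \,d\omega(y).
\end{equation}
\end{theorem}

\section{Transport from an intermediate time}\label{sc:mid}

Given a locally Lipschitz vector field $V$ on a closed subset of $M$, we write
\[ T_s(z):=\exp_z\big( sV(z) \big), \qquad j_z(s):=\frac{J_s(z)^{1-m}}{m(m-1)}, \]
where $J_s$ is the Jacobian of $T_s$.
If $z$ is regular for $V$, then it is regular for every $T_s$,
and $j_z:\R \to (-\infty,\infty]$ is continuous.

\subsection{The velocity field}

\begin{proposition}\label{pr:V}
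Let $G$ be a closed set of minimal geodesics whose pairs of endpoints
satisfy \eqref{eq:cm}, and let $t \in (0,1)$.
\begin{enumerate}[{\rm (i)}]
\item The set $E:=\{ \gamma(t) \,|\, \gamma \in G \}$ is closed, and
$V(\gamma(t)):=\dot{\gamma}(t)$ is a well-defined, locally Lipschitz vector field on $E$.
\item If $z$ is regular for $V$, then $\nabla V(z)$ is symmetric and
$J_s(z)>0$ for all $s \in (-t,1-t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\gamma \in G$ has length $L$ and that $\gamma(t)$ lies in a given bounded set.
Applying \eqref{eq:cm} to $\gamma$ and one fixed member of $G$ gives
$L^2 \le (tL+c)^2+((1-t)L+c)^2$ with $c$ independent of $\gamma$.
Since $t^2+(1-t)^2<1$, this bounds $L$. In particular, $E$ is closed.

Identify a small neighborhood of a given point with the ball
$\{ |w| \le 3 \} \subset \R^n$, so that $\exp_z^{-1}w$ is smooth in $(z,w)$ there.
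Take $\gamma \in G$ with $z:=\gamma(t)$ in this ball, and let $p \in \R^n$
represent the covector $\langle \dot{\gamma}(t),\cdot \rangle$.
For all $w$ in the ball,
\begin{equation}\label{eq:var}
\begin{split}
\frac{d(\gamma(0),w)^2}{2t} &\le \frac{tL^2}{2}+p \cdot (w-z)+C|w-z|^2, \\
\frac{d(w,\gamma(1))^2}{2(1-t)} &\le \frac{(1-t)L^2}{2}-p \cdot (w-z)+C|w-z|^2,
\end{split}
\end{equation}
with $C$ independent of $\gamma$ and $w$.
Indeed, let $\xi$ be the parallel field along $\gamma$ with $\xi(t)=\exp_z^{-1}w$.
The first left-hand side is at most the energy of the curve
$\exp_{\gamma(s)}(s\xi(s)/t)$, $s \in [0,t]$.
This energy is a smooth function of $(\dot{\gamma}(t),w)$, which ranges in a compact set.
At $w=z$ it has value $tL^2/2$ and, by the first variation formula, $w$-derivative $p$.
Taylor's formula gives the first inequality, and reversing $\gamma$ gives the second.

Now take such geodesics $\gamma_1,\dots,\gamma_k$, with data $(z_i,p_i)$,
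and any points $w_1,\dots,w_k$ of the ball.
Going from $\gamma_i(0)$ to $\gamma_{i+1}(1)$ through $w_i$, we have
\[ d\big( \gamma_i(0),\gamma_{i+1}(1) \big)^2
 \le \frac{d(\gamma_i(0),w_i)^2}{t}+\frac{d(w_i,\gamma_{i+1}(1))^2}{1-t}. \]
Insert this and \eqref{eq:var} into \eqref{eq:cm}.
The lengths cancel, and what remains is
\begin{equation}\label{eq:key}
\sum_{i=1}^k p_i \cdot (w_{i-1}-w_i)
 \le C\sum_{i=1}^k \big( |w_i-z_i|^2+|w_{i-1}-z_i|^2 \big).
\end{equation}

(i) Let $k=2$, $|z_1|,|z_2|<1$ and $|z_1-z_2|<r<2$.
For $w_1=z_1$ and $w_2=z_1+h$ with $|h|=r$, \eqref{eq:key} gives
$(p_1-p_2) \cdot h \le 6Cr^2$.
Maximizing in $h$ and letting $r \downarrow |z_1-z_2|$, we obtain
$|p_1-p_2| \le 6C|z_1-z_2|$.

(ii) By (i), $p$ is a function on $E$ in the chart. Put $A:=Dp(z)$.
Given $\zeta_1,\dots,\zeta_k \in \R^n$, use \eqref{eq:dens} to choose
$w_i=z_i=z+\ve\zeta_i+o(\ve)$ in $E$.
Since $\sum_i (w_{i-1}-w_i)=0$, we may replace $p_i$ in \eqref{eq:key} with
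$p_i-p(z)=\ve A\zeta_i+o(\ve)$.
Dividing by $\ve^2$ and letting $\ve \downarrow 0$ yields
\[ \sum_{i=1}^k A\zeta_i \cdot (\zeta_{i-1}-\zeta_i)
 \le C\sum_{i=1}^k |\zeta_{i-1}-\zeta_i|^2. \]
Take $\zeta_i=\zeta(i/k)$ on a smooth loop $\zeta$ and let $k \to \infty$.
The right-hand side is $O(1/k)$, so $\oint A\zeta \cdot d\zeta \ge 0$.
Reversing the loop shows that the integral is zero.
Thus the $1$-form $A\zeta \cdot d\zeta$ is closed, which means that $A$ is symmetric.
So is $\nabla V(z)$, whose components are $\partial_i p_j-\sum_l \Gamma_{ij}^l p_l$.

Finally, if $t+s \in (0,1)$, then (i) at time $t+s$ shows that $T_s:E \to T_s(E)$
has a locally Lipschitz inverse.
By \eqref{eq:dens}, $DT_s(z)$ is therefore injective.
\end{proof}

\subsection{Jacobians and the internal energy}

The next two lemmas do not involve optimality.

\begin{lemma}\label{lm:Jac}
Let $z$ be regular for a vector field $V$, assume that $\nabla V(z)$ is symmetric,
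and put $\eta(s):=T_s(z)$. Wherever $J_s(z)>0$, we have
\[ j_z''(s)=\frac{J_s(z)^{1-m}}{m}\, Q\big( \dot{\eta}(s),S(s) \big) \]
for symmetric endomorphisms $S(s)$ with $S(0)=\nabla V(z)$.
\end{lemma}

\begin{proof}
In a parallel orthonormal frame along $\eta$, the matrix $Y(s):=DT_s(z)$ solves
the Jacobi equation $Y''+RY=0$ with $Y(0)=I$ and $Y'(0)=\nabla V(z)$.
Here $R$ is symmetric and $\tr R=\Ric(\dot{\eta})$.
The matrix $Y^{\mathsf{T}}Y'-(Y')^{\mathsf{T}}Y$ is constant, hence zero.
Thus $S:=Y'Y^{-1}$ is symmetric, and $S'=-S^2-R$.
For $\ell(s):=\log J_s(z)$ we find
\[ \ell'=\tr S-\langle \nabla\psi,\dot{\eta} \rangle, \qquad
 \ell''=-\tr(S^2)-\Ric(\dot{\eta})-\Hess\psi(\dot{\eta},\dot{\eta}), \]
so that $\ell''+(\ell')^2/N=-Q(\dot{\eta},S)$.
It remains to differentiate $j_z=-(N/m)e^{\ell/N}$ twice.
\end{proof}

\begin{lemma}\label{lm:push}
Let $E \subset M$ be closed, $T:E \to M$ locally Lipschitz with Jacobian $J$,
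and $\mu=\rho\omega+\mu^s$ a probability measure on $E$.
\begin{enumerate}[{\rm (i)}]
\item If the push-forward $T_{\sharp}\mu$ is absolutely continuous, then so is $\mu$.
\item We have $U(T_{\sharp}\mu) \ge \int_E u(\rho)J^{1-m} \,d\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove an $\omega$-null set from $\{ J>0 \}$ to obtain a Borel set $F$ with $\mu^s(F)=0$.
By \eqref{eq:area}, the set $T(E \setminus F)$ is $\omega$-null,
so $T_{\sharp}(\mu|_{E \setminus F})$ is singular.
Again by \eqref{eq:area}, $T_{\sharp}(\mu|_F)$ has the density
\[ \tilde{\rho}(y)=\sum_{z \in F \cap T^{-1}(y)} \frac{\rho(z)}{J(z)}. \]
If $T_{\sharp}\mu$ is absolutely continuous, then $\mu(E \setminus F)=0$. This proves (i).

Since $u(r)/r$ is increasing, we have $u(\sum_i r_i) \ge \sum_i u(r_i)$ for
summable $r_i \ge 0$. As $u$ has a constant sign, \eqref{eq:area} gives
\[ U(T_{\sharp}\mu) \ge \int_M u(\tilde{\rho}) \,d\omega
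 \ge \int_F u\Big( \frac{\rho}{J} \Big) J \,d\omega
 =\int_F u(\rho)J^{1-m} \,d\omega. \]
If $m<1$, the last integrand vanishes a.e.\ on $E \setminus F$ because $J$ does.
If $m>1$, then either $U(T_{\sharp}\mu)=\infty$ or $\mu(E \setminus F)=0$.
In each case (ii) follows.
\end{proof}

\section{Displacement convexity}\label{sc:dc}

We say that $\mu_0,\mu_1 \in \cP^2(X)$ are \emph{joinable} if each point of
$\supp\mu_0$ is connected to each point of $\supp\mu_1$ by some minimal geodesic
lying in $X$.

\begin{theorem}[{\cite[Theorem~4.1]{OT1}}]\label{th:main}
For $K \in \R$, the following are equivalent.
\begin{enumerate}[{\rm (A)}]
\item $\Ric_N \ge 0$ and $\Hess\Psi \ge K$ on $X$.
\item Any joinable $\mu_0,\mu_1 \in \cP^2_{\ac}(X)$ are connected by a minimal
geodesic $(\mu_t)_{t \in [0,1]}$ in $\cP^2_{\ac}(X)$ such that, for all $t \in [0,1]$,
\begin{equation}\label{eq:conv}
H_m(\mu_t|\nu) \le (1-t)H_m(\mu_0|\nu)+tH_m(\mu_1|\nu)
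 -\frac{K}{2}(1-t)tW_2(\mu_0,\mu_1)^2.
\end{equation}
\item The same holds with $\cP^2(X)$ in both places instead of $\cP^2_{\ac}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(A) $\Rightarrow$ (B), (C):
The following claim serves only to deal with the boundary of $X$.
It is trivial if $X=M$, and is proved in Subsection~\ref{ssc:bd}.

\begin{claim}\label{cl:bd}
If $\mu_0,\mu_1 \in \cP^2_{\ac}(X)$ are joinable, then any $x_0 \in \supp\mu_0$
and $x_1 \in \supp\mu_1$ are connected by a limit of minimal geodesics lying in $\Int X$.
\end{claim}

Let $\pi$ be an optimal coupling of joinable measures $\mu_0,\mu_1 \in \cP^2(X)$.
Let $G$ be the closed set of minimal geodesics in $X$ that satisfy \eqref{eq:Psi}
and have their pair of endpoints in $\supp\pi$.
Every point of $\supp\pi$ occurs if $X=M$ or, by the claim,
if both measures are absolutely continuous.
In the remaining case $m>1$ and one of the entropies is infinite,
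so \eqref{eq:conv} is trivial and we omit \eqref{eq:Psi} from the definition of $G$.
Take $\Pi$ and $(\mu_t)_{t \in [0,1]} \subset \cP^2(X)$ as in Subsection~\ref{ssc:W}.

Fix $t \in (0,1)$, write $\mu_t=\rho\omega+\mu_t^s$, and let $E,V$ be as in
Proposition~\ref{pr:V}. Then
\[ \mu_0=(T_{-t})_{\sharp}\mu_t, \qquad \mu_1=(T_{1-t})_{\sharp}\mu_t. \]
By Lemma~\ref{lm:push}(i), $\mu_t$ is absolutely continuous whenever $\mu_0$ is.
It remains to prove \eqref{eq:conv} when both end entropies are finite.
In that case $\mu_t^s=0$ if $m>1$, so that $U(\mu_t)=\int_E u(\rho) \,d\omega$ for every $m$.

Let $z \in E$ be regular for $V$.
The geodesic $T_s(z)$, $s \in [-t,1-t]$, lies in $X$,
where $Q \ge 0$ by Lemma~\ref{lm:Q}.
Hence $j_z$ is convex on $(-t,1-t)$ by Proposition~\ref{pr:V}(ii) and Lemma~\ref{lm:Jac},
and by continuity
\[ j_z(0) \le (1-t)j_z(-t)+tj_z(1-t). \]
Multiply by $\rho(z)^m$ and integrate over $E$; all terms have the sign of $m-1$.
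Lemma~\ref{lm:push}(ii) gives
\[ U(\mu_t) \le (1-t)U(\mu_0)+tU(\mu_1). \]
Integrating \eqref{eq:Psi} with respect to $\Pi$ gives the corresponding
inequality for the second term of \eqref{eq:H}, with the additional summand
$-(K/2)(1-t)tW_2(\mu_0,\mu_1)^2$.
In particular neither term is $+\infty$ at $\mu_t$, and the sum of the two
inequalities is \eqref{eq:conv}.

\medskip
(B) or (C) $\Rightarrow$ (A):
Fix $x \in \Int X$, $v \in T_xM$ and a symmetric endomorphism $S$ of $T_xM$.
Take $\delta>0$ so small that $B(x,4\delta) \subset X$ and that
$D:=B(x,2\delta) \setminus B(x,\delta)$ has positive measure.
Choose $\varphi \in C_c^{\infty}(B(x,\delta))$ with $\nabla\varphi(x)=v$ and
$\Hess\varphi(x)=S$, and let $V:=\nabla\varphi$.
For every sufficiently small $\tau>0$, the maps $T_{\pm\tau}$ are diffeomorphisms
of $M$ equal to the identity off $\supp\varphi$.
Let $\mu=\rho\omega$ be a probability measure on $B(x,2\delta)$ with bounded density.
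The measures $\mu_{\pm}:=(T_{\pm\tau})_{\sharp}\mu$ are absolutely continuous
and concentrated on $B(x,2\delta)$, hence joinable.
So some minimal geodesic between them satisfies \eqref{eq:conv}.

\begin{claim}\label{cl:mid}
Its midpoint is $\mu$, and
$W_2(\mu_-,\mu_+)^2=4\tau^2 \int_M |\nabla\varphi|^2 \,d\mu$.
\end{claim}

\begin{proof}
(Compare \cite[Theorem~13.5]{Vi}, \cite{Gl} and the duality for barycenters in \cite{AC}.)
Let $s=\pm\tau$ and $z \in M$.
The function $w \mapsto 2s\varphi(w)+d(w,T_s(z))^2$ attains its minimum.
At a minimum point $w$, the first variation formula shows that any minimal geodesic
from $w$ to $T_s(z)$ has initial velocity $s\nabla\varphi(w)$.
Thus $T_s(w)=T_s(z)$, so $w=z$ and $d(z,T_s(z))=\tau|\nabla\varphi(z)|$.
Consequently, for all $w,z \in M$,
\[ d\big( w,T_s(z) \big)^2 \ge \tau^2|\nabla\varphi(z)|^2+2s\{ \varphi(z)-\varphi(w) \}, \]
with equality if and only if $w=z$.
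Given $\mu' \in \cP^2(M)$, integrate this with $(w,T_s(z))$ distributed according
to an optimal coupling of $\mu'$ and $(T_s)_{\sharp}\mu$, and add the results for
$s=\pm\tau$. The last terms cancel, and
\[ W_2(\mu',\mu_-)^2+W_2(\mu',\mu_+)^2 \ge 2\tau^2 \int_M |\nabla\varphi|^2 \,d\mu, \]
with equality if and only if $\mu'=\mu$.
On the other hand, by the triangle inequality, the midpoint minimizes the left-hand side,
with value $W_2(\mu_-,\mu_+)^2/2$.
\renewcommand{\qedsymbol}{$\diamondsuit$}
\end{proof}

By the claim and a smooth change of variables, \eqref{eq:conv} at $t=1/2$ reads
\[ \int_M (\rho^m \alpha+\rho\beta) \,d\omega \ge 0, \]
where
\begin{align*}
\alpha(z) &:=j_z(\tau)+j_z(-\tau)-2j_z(0), \\
\beta(z) &:=\Psi\big( T_{\tau}(z) \big)+\Psi\big( T_{-\tau}(z) \big)-2\Psi(z)
 -K\tau^2|\nabla\varphi(z)|^2.
\end{align*}
These functions are continuous, do not depend on $\rho$, and vanish on $D$.
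Given $r>0$ and small $\ve>0$, put density $r$ on $B(x,\ve)$ and spread the remaining
mass uniformly over $D$.
Dividing by $r\omega(B(x,\ve))$ and letting $\ve \downarrow 0$, we obtain
\[ r^{m-1}\alpha(x)+\beta(x) \ge 0. \]
Since $r^{m-1}$ takes every positive value, $\alpha(x) \ge 0$ and $\beta(x) \ge 0$.
This holds for all small $\tau$.

The first inequality gives $Q(v,S)=mj_x''(0) \ge 0$ by Lemma~\ref{lm:Jac}.
By continuity $Q \ge 0$ on the closure $X$ of $\Int X$,
so $\Ric_N \ge 0$ on $X$ by Lemma~\ref{lm:Q}.

For a minimal geodesic $\gamma$ in $\Int X$, the second inequality says that
$f(t):=\Psi(\gamma(t))-K|\dot{\gamma}|^2t^2/2$ satisfies
$f(t+\tau)+f(t-\tau) \ge 2f(t)$ for each $t \in (0,1)$ and all small $\tau$.
A continuous function with this property is convex.
Otherwise $f$ minus one of its chords would have a positive maximum between the ends
of the chord, and the property would fail at the last maximum point.
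This proves \eqref{eq:Psi}.
\end{proof}

\begin{remark}\label{rm:read}
(1) Read literally, the convexity condition in \cite{OT1} asks that any two points
of $X$ be connected by a minimal geodesic satisfying \eqref{eq:Psi}.
This implies Definition~\ref{df:K}, because $\Psi$ is continuous and proper subarcs
of minimal geodesics are unique minimizers.
So we have proved (B) and (C) under that hypothesis as well.
Suppose conversely that $X$ is convex, that is, any two of its points are connected
by a minimal geodesic in $X$.
Then Claim~\ref{cl:bd} with $\supp\mu_0=\supp\mu_1=X$ shows that
Definition~\ref{df:K} implies the literal condition.

(2) For nonconvex $X$, the literal condition does not follow from (B) or (C).
Take $\R^2$ with the Lebesgue measure, $m=2$, a unit vector $e$, and
$\Psi(x)=\min\{ |x-e|^2,|x+e|^2 \}$.
Then $X$ consists of two tangent closed discs, and (A), (B), (C) hold with $K=2$.
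But $\Psi(\pm e)=0$ and $\Psi(0)=1$, so \eqref{eq:Psi} fails on the segment
from $-e$ to $e$, although this segment lies in $X$.
\end{remark}

\subsection{Proof of Claim~\ref{cl:bd}}\label{ssc:bd}

We follow the usual proof of Steinhaus' theorem on sums of sets of positive measure.
Put $X_i:=\supp\mu_i$ for $i=0,1$.
For $(\mu_0 \times \mu_1)$-a.e.\ pair $(x_0,x_1)$, each $x_i$ is a density point of $X_i$
and, since cut loci are null sets, $x_1$ is not a cut point of $x_0$.
Such pairs are therefore dense in $X_0 \times X_1$.
By the Arzel\`a--Ascoli theorem, it suffices to show that the minimal geodesic $\gamma$
between such a pair satisfies $\gamma(t) \in \Int X$ for every $t \in (0,1)$.

In a chart around $\gamma(t)$, put $\Phi_i^z(v):=\exp_z((i-t)v)$.
For $(z,v)$ near $(\gamma(t),\dot{\gamma}(t))$, the geodesic $\exp_z((s-t)v)$,
$s \in [0,1]$, still ends before its cut point.
Hence it is the unique minimal geodesic between its endpoints,
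and each $\Phi_i^z$ is a diffeomorphism on a fixed neighborhood of $\dot{\gamma}(t)$.
As $x_i$ is a density point, there is a small ball $O \subset \R^n$ centered at
$\dot{\gamma}(t)$ such that, for $z=\gamma(t)$, each of the sets
\[ \{ v \in O \,|\, \Phi_i^z(v) \in X_i \}, \qquad i=0,1, \]
has more than half the volume of $O$.
The volume of this set is the integral of $|\det D(\Phi_i^z)^{-1}|$ over
$X_i \cap \Phi_i^z(O)$, so it is continuous in $z$.
Thus the two sets meet for all $z$ near $\gamma(t)$.
Every such $z$ lies on the unique minimal geodesic from a point of $X_0$ to a point of $X_1$,
and belongs to $X$ by joinability.
\hfill $\diamondsuit$

\end{document}
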